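\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newcommand{\cM}{\mathcal M}
\newcommand{\FF}{\mathbb F}

\title{The growth of $\chi$-binding functions for $t$-broom-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$t$-broom} consists of an edge, a new vertex joined to one of its ends, and $t$ leaves attached to the new vertex. We prove that, for fixed $t\ge2$, graphs with no induced $t$-broom satisfy $\chi=O(\omega^t/\log^{t-2}\omega)$. This improves a theorem of Liu, Schroeder, Wang and Yu by a factor of $\omega$, and the exponent $t$ is optimal. For $t=2$, where the $t$-broom is the chair, we construct graphs with $\chi=\Omega(\omega^2)$. Hence the smallest $\chi$-binding function for chair-free graphs is $\Theta(\omega^2)$, which disproves a conjecture of Schiermeyer and Randerath.
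\end{abstract}

\section{Introduction}\label{sec:intro}

A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. A \emph{$\chi$-binding function} for a class of graphs is a function $f$ with $\chi(G)\le f(\omega(G))$ for all $G$ in the class, where $\chi$ is the chromatic number and $\omega$ is the clique number. The conjecture of Gy\'arf\'as \cite{Gy} and Sumner \cite{Su} asserts that the $T$-free graphs have such a function whenever $T$ is a tree. Even where the conjecture is known, the growth rate of the smallest function is rarely understood.

Stars are an exception. Let $R(m,n)$ be the least number of vertices that forces an independent set of size $m$ or a clique of size $n$. The smallest $\chi$-binding function for $K_{1,t+1}$-free graphs lies between $(R(t+1,\omega+1)-1)/t$ and $R(t+1,\omega)$. The lower bound comes from graphs with independence number at most $t$. Ajtai, Koml\'os and Szemer\'edi \cite{AKS80} proved that $R(t+1,\omega)=O(\omega^t/\log^{t-1}\omega)$, and Kim \cite{Kim} showed that this is tight for $t=2$. So the answer for claw-free graphs is $\Theta(\omega^2/\log\omega)$.

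We study the trees that come next. The \emph{$t$-broom} $(u,vw,S)$ consists of a path $uvw$ and a set $S$ of $t$ further vertices, each adjacent only to $u$. The $2$-broom is called the \emph{chair} or \emph{fork}. Let $f_t(\omega)$ be the largest chromatic number of a $t$-broom-free graph with clique number at most $\omega$. It is finite by a theorem of Kierstead and Penrice \cite{KP}. Liu, Schroeder, Wang and Yu \cite{LSWY} proved that
\[
f_t(\omega)=O(\omega^2R(t,\omega))=O(\omega^{t+1}/\log^{t-2}\omega)\qquad\text{and}\qquad f_2(\omega)\le7\omega^2 .
\]
Scott, Seymour and Spirkl \cite{SSS} extended polynomial $\chi$-boundedness to double stars, and Nguyen \cite{Ng} gave a short proof that $f_t(\omega)\le2\omega^2R(t,\omega)$. Nguyen and Oum \cite{NO} obtained $O(R(t,\omega+1))$ when $K_{t,t}$ is also excluded. For the chair, Liu, Sun, Wang, Wu and Zeng \cite{LSWWZ} recently proved $f_2(\omega)\le\binom{\omega+1}2$; see also Wang and Xia \cite{WX}. For $t\ge3$ we know of no earlier improvement on the order of the bound in \cite{LSWY}. Our first result saves a factor of $\omega$.

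\begin{theorem}\label{thm:upper}
For every integer $t\ge2$ there is a constant $C$ such that every $t$-broom-free graph $G$ with clique number $\omega\ge1$ satisfies
\[
\chi(G)\le C\,\frac{\omega^t}{\log^{t-2}(e\omega)}.
\]
\end{theorem}

Since $t$-brooms contain $K_{1,t+1}$, the lower bound for stars applies to $f_t$. Brada\v c \cite{Br} proved that $R(t+1,\omega)=\Omega(\omega^t/\log^{2t-2}\omega)$, so the exponent $t$ in Theorem \ref{thm:upper} cannot be lowered. Subsequent preprints (\cite{OAI} for $t\ge4$, and \cite{Ch,LZ} for $t=3$) give $R(t+1,\omega)=\omega^t/(\log\omega)^{t-1+o(1)}$. This leaves one logarithmic factor between brooms and stars.

Schiermeyer and Randerath \cite{SR} informally conjectured that there is no such gap for $t=2$: the smallest $\chi$-binding functions for chair-free and claw-free graphs should be asymptotically the same (see \cite[Section 1]{LSWY}). Our second result shows that the gap is real. Write $F_t$ for the disjoint union of an edge and $t$ isolated vertices. The $t$-broom contains $F_t$, so $F_t$-free graphs are $t$-broom-free.

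\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that, for every positive integer $\omega$, some $F_2$-free graph $G$ has $\omega(G)\le\omega$ and $\chi(G)\ge c\,\omega^2$.
\end{theorem}

\begin{corollary}
We have $f_2(\omega)=\Theta(\omega^2)$, and $f_t(\omega)=\omega^{t+o(1)}$ for every fixed $t\ge2$.
\end{corollary}

Thus the quadratic bounds of \cite{LSWY,LSWWZ,WX} have the correct order. For $t\ge3$ we do not determine the power of the logarithm.

\begin{question}
Is $f_t(\omega)=\Theta(\omega^t/\log^{t-2}\omega)$ for every $t\ge3$?
\end{question}

Section \ref{sec:structure} collects lemmas on $t$-broom-free and $F_t$-free graphs. In Section \ref{sec:upper} we prove Theorem \ref{thm:upper} by reducing a minimal counterexample to a bounded number of $F_t$-free graphs. Section \ref{sec:herm} describes a finite geometry, which we use in Section \ref{sec:lower} to prove Theorem \ref{thm:lower}. That proof builds on the construction of triangle-free graphs by Hefty, Horn, King and Pfender \cite{HHKP}.

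We close the introduction with notation. Logarithms are natural unless a base is shown, and $[k]=\{1,\dots,k\}$. For $X\subseteq V(G)$, we write $\chi(X)$, $\omega(X)$ and $\alpha(X)$ for the chromatic, clique and independence numbers of $G[X]$, and we call $X$ \emph{connected} if $G[X]$ is. Let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $M(X)=V(G)\setminus(X\cup N(X))$. We omit braces around a single vertex. A vertex outside $X$ is \emph{complete} to $X$ if it is adjacent to all of $X$, \emph{anticomplete} to $X$ if it lies in $M(X)$, and \emph{mixed} on $X$ otherwise. A nonempty set $X$ is a \emph{module} if no vertex is mixed on it, and a module is \emph{proper} if it is not $V(G)$. Finally, for $t\ge1$ and $x\ge1$, put
\[
g_t(x)=x^t/\log^{t-1}(ex).
\]
This function is increasing in $x$, and $1\le g_t(x)\le x^t$.

\section{Structure of $t$-broom-free graphs}\label{sec:structure}

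We begin with an observation that is used in \cite[Lemma 2.2]{LSWY}.

\begin{lemma}\label{lem:pure}
Let $G$ be $t$-broom-free, let $Y\subseteq V(G)$ be connected, and let $S\subseteq M(Y)$ be an independent set of size $t$. Then no vertex complete to $S$ is mixed on $Y$.
\end{lemma}
\begin{proof}
If $u$ is such a vertex, then $G[Y]$ has an edge $vw$ with $uv\in E(G)$ and $uw\notin E(G)$. Now $(u,vw,S)$ is an induced $t$-broom.
\end{proof}

The next lemma turns sets of large minimum degree into modules. Related arguments appear in \cite[Lemma 2.1]{LSWY} and \cite[Section 2]{Ng}.

\begin{lemma}\label{lem:module}
Let $G$ be $t$-broom-free and let $r=R(t,\omega(G)+1)$. If $G[X]$ has minimum degree at least $2r$, then the vertex set of every component of $G[M(X)]$ is a module of $G$.
\end{lemma}
\begin{proof}
Let $L$ be such a vertex set, and let $u\in N(L)$ have a neighbor $w\in L$. Then $u\in N(X)$, so $u$ has a neighbor $x\in X$. If $(N(x)\cap X)\setminus N(u)$ contained an independent set $S$ of size $t$, then $(x,uw,S)$ would be an induced $t$-broom. So this set has fewer than $r$ vertices, and $u$ has more than $r$ neighbors in $X$. These neighbors include an independent set of size $t$. By Lemma \ref{lem:pure}, $u$ is complete to $L$.
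\end{proof}

We now turn to $F_t$-free graphs, for which we adapt the Ramsey argument of \cite{AKS80}. We use the following theorem of Alon, Krivelevich and Sudakov \cite{AKS99}: if a graph has maximum degree at most $d$ and every neighborhood spans at most $d^2/f$ edges, where $2\le f\le d^2$, then its chromatic number is $O(d/\log f)$.

\begin{lemma}\label{lem:size}
For every $t\ge1$ there is $c_t\ge1$ such that every nonempty $F_t$-free graph $G$ has at most $c_t\,\alpha(G)\,g_t(\omega(G))$ vertices.
\end{lemma}
\begin{proof}
Write $\alpha=\alpha(G)$ and $\omega=\omega(G)$. An $F_1$-free graph is complete multipartite, so we may take $c_1=1$. Let $t\ge2$, use induction, and let $H$ be the complement of $G$.

For each vertex $v$, the graph $G[M(v)]$ is $F_{t-1}$-free. Hence $H$ has maximum degree at most $d:=c_{t-1}\alpha g_{t-1}(\omega)$. If $uv\in E(H)$, then $G[M(\{u,v\})]$ is $F_{t-2}$-free (edgeless, when $t=2$), so it has $O(\alpha\omega^{t-2})$ vertices. Thus, for large $\omega$, each neighborhood in $H$ spans at most $d^2/\sqrt\omega$ edges, and $\chi(H)=O(d/\log\omega)$. For bounded $\omega$ we use $\chi(H)\le d+1$. In both cases $|V(G)|\le\omega\chi(H)=O(\alpha g_t(\omega))$.
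\end{proof}

Greedy coloring converts this into a bound on $\chi$, at the cost of one logarithm.

\begin{lemma}\label{lem:Ft}
For fixed $t\ge2$, every $F_t$-free graph $G$ with clique number $\omega\ge1$ satisfies $\chi(G)=O(\omega g_{t-1}(\omega))$.
\end{lemma}
\begin{proof}
Partition $V(G)$ into $I_1,I_2,\dots$, where $I_i$ is a maximum independent set of $G-\bigcup_{j<i}I_j$. For $j>i$, each vertex of $I_j$ has a neighbor in $I_i$, and hence at most $t-1$ non-neighbors in $I_i$. If $|I_{\omega+1}|>(t-1)\omega$, we can therefore pick a vertex from each of $I_{\omega+1},I_\omega,\dots,I_1$ in turn so as to form a clique. This is impossible, so at most $\omega$ of the sets have size more than $(t-1)\omega$.

When the first set with size in $[2^j,2^{j+1})$ is chosen, at most $2^{j+1}c_tg_t(\omega)$ vertices remain, by Lemma \ref{lem:size}. So at most $2c_tg_t(\omega)$ sets have size in this range. Hence
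\[
\chi(G)\le\omega+2c_tg_t(\omega)\bigl(1+\log_2(t\omega)\bigr)=O(\omega g_{t-1}(\omega)).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

Fix $t\ge2$ and write $g=g_{t-1}$. By \cite{AKS80}, $R(t,x+1)=O(g(x))$. In this section, implicit constants depend only on $t$, and $C$ is large compared with them.

Suppose that $G$ is $t$-broom-free, that $\chi(G)>C\omega g(\omega)$ where $\omega=\omega(G)$, and that $G$ has as few vertices as possible subject to this. Put
\[
r=R(t,\omega+1)\qquad\text{and}\qquad\Lambda=Cg(\omega).
\]
By the choice of $C$, we have $\Lambda\ge(2r+1)(t+1)^{6t}$. By minimality,
\begin{equation}\label{eq:min}
\chi(Y)\le\Lambda\,\omega(Y)<\chi(G)\qquad\text{for every }Y\subsetneq V(G).
\end{equation}
It follows that $G$ and its complement are connected. Moreover, $\chi(G)\le\chi(N(v))+\max\{1,\chi(M(v))\}$ and $\omega(N(v))\le\omega-1$ for each vertex $v$, so
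\begin{equation}\label{eq:M}
\chi(M(v))>\Lambda\qquad\text{for every }v\in V(G).
\end{equation}

\begin{claim}\label{cl:small}
Every proper module $L$ has $\alpha(L)<t$, and hence $|L|<r$.
\end{claim}
\begin{proof}
Otherwise, choose a proper module $L$ with $\alpha(L)\ge t$ and with $\chi(L)$ maximum. Since $\omega(N(L))\le\omega-\omega(L)$, we have
\[
\Lambda\omega<\chi(G)\le\Lambda(\omega-\omega(L))+\max\{\chi(L),\chi(M(L))\}.
\]
By \eqref{eq:min}, $\chi(L)\le\Lambda\omega(L)$. So $G[M(L)]$ has a component with vertex set $K$ such that $\chi(K)>\Lambda\omega(L)\ge\chi(L)$. In particular $|K|>r$, so $\alpha(K)\ge t$. Every vertex of $N(K)$ lies in $N(L)$ and is therefore complete to $L$. By Lemma \ref{lem:pure}, $K$ is a proper module, contrary to the choice of $L$.
\end{proof}

Gallai \cite{Ga} proved that if a graph with at least two vertices and its complement are both connected, then its maximal proper modules partition its vertex set. We call these modules the \emph{parts} of $G$. Between two parts, either all edges or no edges are present.

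Call a set $X$ \emph{heavy} if $X$ is connected, $\chi(X)>2r$, and $G[X]$ has minimum degree at least $2r$. Every set with chromatic number more than $2r$ contains a heavy set, namely a minimal subset with chromatic number more than $2r$.

\begin{claim}\label{cl:edge}
If $y$ and $z$ are adjacent and lie in different parts, then $\chi(M(\{y,z\}))\le2r$.
\end{claim}
\begin{proof}
Otherwise $M(\{y,z\})$ contains a heavy set $X$. By Lemma \ref{lem:module}, the component of $G[M(X)]$ that contains $yz$ gives a proper module meeting two parts, which is impossible.
\end{proof}

A pair $(W,X)$ is \emph{deep} if $X$ is heavy and $W\subseteq M(X)$ is an independent set of size $6t$. The next two claims show that all deep pairs can be destroyed with few colors.

\begin{claim}\label{cl:deep}
Let $(W,X)$ be deep, and write $d(v)=|N(v)\cap W|$.
\begin{itemize}
\item[(i)] If $d(v)\ge t$, then $v$ is complete to $X$.
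\item[(ii)] If $d(y)\ge3t$ and $d(x)<t$, then $xy\in E(G)$.
\end{itemize}
\end{claim}
\begin{proof}
(i) Clearly $v\notin X$. If $v\in M(X)$, then its component in $G[M(X)]$ contains $t$ vertices of $W$, contrary to Lemma \ref{lem:module} and Claim \ref{cl:small}. So $v\in N(X)$, and Lemma \ref{lem:pure} applies.

(ii) If $x\in X\cup N(X)$, let $Y=X\cup\{x\}$. Otherwise, let $L$ be the vertex set of the component of $G[M(X)]$ that contains $x$. Then $L$ is a proper module, so $|L|<r$. By \eqref{eq:min}, $G-L$ has a coloring with $\chi(G)-1$ colors. If every vertex of $N(L)$ were complete to $X$, we could extend it to $G$ by giving the vertices of $L$ distinct colors that appear on $X$. So some $u\in N(L)\subseteq N(X)$ is not complete to $X$. Then $d(u)<t$ by (i), and $ux\in E(G)$ because $L$ is a module. In this case let $Y=X\cup\{u,x\}$.

In both cases $Y$ is connected and $y\notin Y$. At most one vertex of $W$ lies in $Y$, and at most $2(t-1)$ lie in $N(Y)$. So $y$ has at least $t$ neighbors in $W\cap M(Y)$, and by Lemma \ref{lem:pure} it is not mixed on $Y$. By (i), $y$ is complete to $X$, and hence to $Y$.
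\end{proof}

\begin{claim}\label{cl:Z}
There is a set $Z$ with $\chi(Z)\le2r\omega$ such that $Z\cap W\ne\emptyset$ for every deep pair $(W,X)$.
\end{claim}
\begin{proof}
We define $Z_1,Z_2,\dots$ as follows. At step $i$, choose a deep pair $(W_i,X_i)$ with $W_i$ disjoint from $Z_1\cup\dots\cup Z_{i-1}$, and stop if there is none. Pick $x_i\in X_i$. By \eqref{eq:M} and Claim \ref{cl:small}, $M(x_i)$ contains adjacent vertices $y_i,y_i'$ from different parts. Put $Z_i=M(\{y_i,y_i'\})$, so that $\chi(Z_i)\le2r$ by Claim \ref{cl:edge}.

Let $i<j$. Since $W_j\cap Z_i=\emptyset$, each vertex of $W_j$ is adjacent to $y_i$ or $y_i'$. So one of these two vertices has at least $3t$ neighbors in $W_j$. It is not adjacent to $x_i$, so $x_i$ has at least $t$ neighbors in $W_j$, by Claim \ref{cl:deep}(ii). By Claim \ref{cl:deep}(i), $x_ix_j\in E(G)$. Thus the vertices $x_i$ form a clique, and at most $\omega$ sets $Z_i$ are defined. Let $Z$ be their union.
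\end{proof}

From each part that is not contained in $Z$, choose one vertex outside $Z$. Let $P$ be the set of chosen vertices.

\begin{claim}\label{cl:split}
The set $P$ can be partitioned into $12t$ sets, each inducing an $F_t$-free graph.
\end{claim}
\begin{proof}
For $j\in[6t]$, let $\theta_j=(2r+1)(t+1)^{6t-j}$. For each $z\in P$, choose a largest set $W_z\subseteq P$ such that
\[
z\in W_z,\qquad |W_z|\le6t,\qquad \chi(M(W_z))\ge\theta_{|W_z|}.
\]
The set $\{z\}$ qualifies by \eqref{eq:M}. By Claim \ref{cl:edge}, $W_z$ is independent. Since $M(W_z)$ contains a heavy set and $W_z\cap Z=\emptyset$, Claim \ref{cl:Z} gives $j:=|W_z|<6t$. By maximality, $\chi(M(W_z)\setminus N(w))<\theta_{j+1}$ for every $w\in P\setminus W_z$. As $\theta_j=(t+1)\theta_{j+1}$, we obtain:
\begin{equation}\label{eq:common}
\text{any $t+1$ vertices of $P\setminus W_z$ have a common neighbor in $M(z)$.}
\end{equation}

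Form an auxiliary graph on $P$ by joining each $z$ to the other vertices of $W_z$. All its subgraphs have average degree less than $12t$, so it is $12t$-colorable. Suppose that a color class contains a copy of $F_t$ induced in $G$, with edge $yz$ and set $S$ of isolated vertices. Then $S\cup\{y\}$ is disjoint from $W_z$. By \eqref{eq:common}, some $u\in M(z)$ is complete to $S\cup\{y\}$. Now $(u,yz,S)$ is an induced $t$-broom, a contradiction.
\end{proof}

It remains to put the parts back. For $0\le i\le\log_2\omega$, let $P_i$ consist of the vertices of $P$ whose part has clique number in $[2^i,2^{i+1})$. Then $\omega(P_i)\le\omega/2^i$. By Claim \ref{cl:split} and Lemma \ref{lem:Ft}, $\chi(P_i)=O(2^{-i}\omega\,g(\omega/2^i))$. Since $\log(e\omega)\le(1+i)\log(e\omega/2^i)$, this gives
\[
\chi(P_i)=O\bigl(2^{-it}(1+i)^{t-2}\,\omega g(\omega)\bigr).
\]
By Claim \ref{cl:small}, each part that meets $P_i$ has fewer than $R(t,2^{i+1})=O(2^{i(t-1)})$ vertices. Hence the union of these parts has chromatic number $O(2^{i(t-1)}\chi(P_i))$. Summing over $i$, we get
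\[
\chi(G)\le\chi(Z)+O\Bigl(\omega g(\omega)\sum_{i\ge0}2^{-i}(1+i)^{t-2}\Bigr)=O(\omega g(\omega)).
\]
The implicit constant does not depend on $C$. For large $C$ this contradicts the choice of $G$, and Theorem \ref{thm:upper} follows. \qed

\section{Structure of the Hermitian forms graph}\label{sec:herm}

The geometry in this section is classical; see \cite[Section 9.5]{BCN}. Let $q$ be a prime power. For $c\in\FF_{q^2}$ write $\bar c=c^q$, and let $^*$ denote the conjugate transpose. Let $\cM$ be the set of $5\times5$ matrices $A$ over $\FF_{q^2}$ with $A^*=A$. Its $q^{25}$ elements are called \emph{points}. A \emph{line} is a set $\{A+c\,vv^*:c\in\FF_q\}$, where $A\in\cM$ and $v$ is a nonzero vector. Two points are \emph{near} if their difference has rank at most $2$.

For a subspace $U\ne0$ of $\FF_{q^2}^5$, let $\cM(U)$ be the set of points whose column space lies in $U$. A basis of $U$ identifies $\cM(U)$ with the Hermitian matrices of order $\dim U$, preserving rank. In particular, $\cM(U)$ is a union of $q^{(\dim U)^2-1}$ lines. Also, if the column spaces of $A$ and $A'$ meet trivially, then the rank of $A-A'$ is the sum of their ranks. These remarks give the following facts.
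\begin{itemize}
\item Two distinct points are collinear exactly when their difference has rank one, and they then lie on a unique line. Three distinct pairwise collinear points lie on one line.
\item Each point is on $D=(q^{10}-1)/(q^2-1)$ lines, and $q^8\le D\le2q^8$.
\item Two points that are collinear with a third point are near. Each point is near at most $2q^{16}$ points, since there are at most $2q^{12}$ subspaces of dimension two.
\item The group $\mathcal G$ of maps $A\mapsto EAE^*+A'$, with $E\in GL_5(\FF_{q^2})$ and $A'\in\cM$, preserves lines and nearness. It is transitive on incident point--line pairs.
\end{itemize}

The number of points near a given point is only about $D^2$, although there are about $q^2D^2$ walks of length two from that point. This saving will make deletions cheap. We also need to know that sets of pairwise near points are concentrated on few lines.

\begin{lemma}\label{lem:helly}
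To every sequence $(A_0,\dots,A_{i-1})$ of $i\in[3]$ points one can assign a union $\Phi(A_0,\dots,A_{i-1})$ of at most $3D$ lines, so that the following holds. If $A_0,A_1,A_2,A_3$ are pairwise near, then $A_i\in\Phi(A_0,\dots,A_{i-1})$ for some $i\in[3]$.
\end{lemma}
\begin{proof}
Translate so that $A_0=0$, and let $U_i$ be the column space of $A_i$. We define the sets $\Phi$ as we go; those left undefined are empty. Let $\Phi(A_0)$ be the union of the lines through $0$. We may then assume that $A_1$ has rank two. Let $\Phi(A_0,A_1)=\Phi(A_0)\cup\cM(U_1)$. We may then assume that $A_2$ has rank two and $U_2\ne U_1$. As $A_1$ and $A_2$ are near, $U_1\cap U_2$ is spanned by a vector $v\neq0$. Choose $u$ with $U_1=\langle v,u\rangle$, and write
\[
A_1=\alpha vv^*+\beta vu^*+\bar\beta uv^*+\gamma uu^*,\qquad\Delta=\alpha\gamma-\beta\bar\beta\ne0 .
\]

Include $\Phi(A_0)\cup\cM(U_1+U_2)$, a union of at most $2D$ lines, in $\Phi(A_0,A_1,A_2)$. We may now assume that $A_3$ has rank two and $U_3\not\subseteq U_1+U_2$. Since $U_3$ meets both $U_1$ and $U_2$ nontrivially, $U_3=\langle v,w\rangle$, where we may take $w$ in a fixed complement of $\langle v\rangle$. Write
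\[
A_3=\alpha'vv^*+\beta'vw^*+\bar\beta'wv^*+\gamma'ww^*,\qquad\Delta'=\alpha'\gamma'-\beta'\bar\beta'.
\]
The vectors $v,u,w$ are independent and $A_1-A_3$ has rank at most two, so
\[
0=\det\begin{pmatrix}\alpha-\alpha'&\beta&-\beta'\\ \bar\beta&\gamma&0\\ -\bar\beta'&0&-\gamma'\end{pmatrix}=\gamma\Delta'-\gamma'\Delta .
\]
If $\gamma\ne0$, then $A_3-(\Delta/\gamma)vv^*$ has rank at most one, so $A_3$ is on one of the $D$ lines through $(\Delta/\gamma)vv^*$. If $\gamma=0$, then $\gamma'=0$, so $A_3$ is on one of the $q^8$ lines $\{c\,vv^*+vz^*+zv^*:c\in\FF_q\}$ with $z$ in the fixed complement. In either case these lines do not depend on $A_3$, and we add them to $\Phi(A_0,A_1,A_2)$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}
\setcounter{claim}{0}

We construct the complement $H$ of the desired graph. It will have independence number $O(k)$, and $\Omega(k^2)$ cliques will be needed to cover its vertices. From \cite{HHKP} we take the idea of overlaying a red and a blue random structure, and deleting edges of one color that close a path of length two in the other. The use of blow-ups there goes back to \cite{CJMS}. Here edges are replaced by cliques of size about $s$, a small power of $k$, and blow-ups are replaced by sparse pieces of $\cM$. The graph has about $sk^2/\log k$ vertices. Covering them by cliques wastes a factor of order $\log s$, which cancels the $\log k$.

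Let $s$ be a large power of two. Asymptotic notation refers to $s\to\infty$, and \emph{whp} means with probability $1-o(1)$. Set
\[
q=s^{10},\quad \tau=s^{-3},\quad T=s^4,\quad b=\tau q^{24},\quad k=s^{10^4},\quad J=k/q^8,\quad a=10^7k,
\]
\[
m=\lfloor sk^2/(b\log k)\rfloor,\qquad n=mb,\qquad L=mJ/T .
\]
Then $T\tau=s$, $T^2b\le k^{0.025}$, $m\ge k^{1.9}$, $n\le k^3$, and
\begin{equation}\label{eq:eta}
\eta:=\frac{J^2T^2}{mq^9}=\frac{k^2Ts}{nq}=(1+o(1))s^{-6}\log k=o(s^{-5}).
\end{equation}

We use the following standard form of Chernoff's bound. Suppose that $Z_1,\dots,Z_N\in[0,\beta]$ are revealed in order, and that each has conditional expectation at most $\mu/N$ given the past. Then
\begin{equation}\label{eq:chernoff}
\Pr\Bigl[\sum_i Z_i\ge3\mu\Bigr]\le e^{-\mu/\beta}.
\end{equation}
(Apply Markov's inequality to $\exp(\sum_i Z_i/\beta)$, using $e^x\le1+2x$ on $[0,1]$.)

\paragraph{Cells and labels.}
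Fix a set $\Gamma\subseteq\cM$ of $b$ points, each collinear with at most $4\tau D$ other points of $\Gamma$. To find one, take $2b$ points at random. The expected number of ordered collinear pairs is at most $4b\tau D$, so for some choice at most $b$ points violate the condition, and we keep $b$ of the others. By the transitivity of $\mathcal G$, if $A\in\Gamma$, $p$ is a point of a line $\ell$, and $\phi\in\mathcal G$ is uniformly random, then
\begin{equation}\label{eq:alone}
\Pr\bigl[\,|\phi(\Gamma)\cap\ell|\ge2\bigm|\phi(A)=p\,\bigr]\le4\tau .
\end{equation}

Let $V$ be a set of $n$ vertices. Fix two bijections $V\to[m]\times\Gamma$, one red and one blue. In each color, the two coordinates of a vertex are its \emph{cell} and its \emph{label}. We choose the bijections so that
\begin{equation}\label{eq:cells}
\text{any $4a$ vertices meet at least $a$ red cells or at least $a$ blue cells.}
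\end{equation}
This is possible: if the blue bijection is random, then \eqref{eq:cells} fails with probability at most
\[
\binom ma^2\binom{ab}{4a}\Bigl(\frac am\Bigr)^{4a}\le\Bigl(\frac{e^2b^4a^2}{m^2}\Bigr)^a=o(1).
\]

\paragraph{Blocks.}
An \emph{entry} is a uniformly random triple $(x,\phi,P)$ with $x\in[m]$, $\phi\in\mathcal G$ and $P\subseteq\Gamma$. A \emph{block} is a sequence of $T$ independent entries. Take $L$ red blocks and $L$ blue blocks, all independent, and order the blocks of each color. In the following definitions, cells and labels have the color of the block concerned.

An entry $(x,\phi,P)$ \emph{places} the vertex with cell $x$ and label $A$ at the point $\phi(A)$. This vertex is \emph{active} in the entry if $A\in P$. The entry \emph{contributes} a vertex to a line $\ell$ if that is the only vertex it places on $\ell$. For a block $B$, let $Q^+(B,\ell)$ be the set of vertices contributed to $\ell$ by its entries, and let $Q(B,\ell)$ consist of those that are active in the contributing entry.

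A block is \emph{valid} if its cells are distinct and it shares at most one cell with each earlier valid block of its color. Suppose that a valid block $B$ has an entry $(x,\phi,P)$, and that another of its entries places an active vertex $v$ at $p$. We then say that $x$ \emph{sees} $v$ at $\phi^{-1}(p)$, \emph{through} $B$. By validity, a cell sees a vertex through at most one block.

Two distinct vertices are \emph{linked} in a color if, in that color, their cells both occur in one valid block, or some cell sees them at near points. They are \emph{linked before $B$} if they are linked in the color opposite to that of $B$, or are linked in the color of $B$ using only earlier blocks. Two entries of $B$ \emph{conflict} on $\ell$ if they contribute vertices to $\ell$ that are placed at the same point or are linked before $B$.

Call $(B,\ell)$ \emph{good} if $B$ is valid, $|Q^+(B,\ell)|\le4s$, and no two entries of $B$ conflict on $\ell$. We then call $Q(B,\ell)$ a \emph{good set}. Let $H$ be the graph on $V$ in which two vertices are adjacent when some good set contains both.

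\begin{claim}\label{cl:diamond}
Every clique of $H$ with at least two vertices lies in a good set, and the complement of $H$ is $F_2$-free.
\end{claim}
\begin{proof}
The vertices of a good set have distinct cells and are placed at distinct points. Suppose that good sets $Q(B,\ell)$ and $Q(B',\ell')$ share two vertices. These vertices are linked in the color of $B$, so $B'$ has the same color. Validity gives $B=B'$, and then $\ell=\ell'$. So each edge of $H$ determines its pair $(B,\ell)$, and in particular has a color.

Let $uvw$ be a triangle, with $uw$ and $vw$ of the same color, say red. The red cell of $w$ sees $u$ and $v$, through the blocks of $uw$ and $vw$, at points collinear with the red label of $w$. So these blocks link $u$ and $v$ in red, and $uv$ is also red. If the three edges had distinct blocks, then the ends of the edge with the latest block would be linked before that block, which is impossible. So two of the edges have the same block, and by validity so does the third. This block places $u,v,w$ at distinct pairwise collinear points, which lie on one line. Hence the three edges lie in the same good set.

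It follows that every clique with at least two vertices lies in a good set, and that two triangles with a common edge span a clique. So $H$ has no induced $K_4-e$, which is the complement of $F_2$.
\end{proof}

\begin{claim}\label{cl:cover}
Whp, $V$ is not the union of $N:=\lfloor n\log_2s/(16s)\rfloor$ cliques of $H$.
\end{claim}
\begin{proof}
Condition on everything except the third coordinates of the entries. This determines the valid blocks and the sets $Q^+(B,\ell)$. Consider a family of at most $N$ pairs $(B,\ell)$, each with $B$ valid and $|Q^+(B,\ell)|\le4s$. At least $n/2$ vertices lie in at most $\frac12\log_2s$ of its sets $Q^+(B,\ell)$. Each such vertex avoids all of its sets $Q(B,\ell)$ with probability at least $s^{-1/2}$, and these events are independent. By the lower-tail Chernoff bound, at least $n/(4\sqrt s)>N$ vertices are left uncovered, except with probability $\exp(-n/(16\sqrt s))$.

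There are only $\exp(O(N\log k))=\exp(O(ns^{-1}\log^2s))$ families. So whp any $N$ or fewer good sets leave more than $N$ vertices uncovered. By Claim \ref{cl:diamond}, a cover by $N$ cliques would give a cover by at most $N$ good sets and single vertices, which is impossible.
\end{proof}

It remains to bound $\alpha(H)$. Call a sequence of blocks of one color \emph{regular} if every cell occurs in at most $3J$ of them, and no cell sees more than $3Js/q$ vertices at one point through them. A given cell occurs in a block with probability at most $T/m=J/L$. Through one block it sees at most $T$ vertices at a given point, and the conditional expectation of this number is at most $T^2m^{-1}bq^{-25}=Js/(qL)$. By \eqref{eq:chernoff} and a union bound, whp both full sequences are regular.

We give the arguments below for red; those for blue are symmetric. Reveal all blue blocks first, and then the red blocks in order. The history before a red block $B$ is \emph{regular} if the blue sequence and the sequence of earlier red blocks are both regular. When applying \eqref{eq:chernoff}, we set the variable for $B$ to zero if the history is not regular. Whp this changes none of the variables, so we may assume a regular history when bounding conditional expectations.

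In a regular history, each vertex is seen by at most $3JT$ cells of each color. Hence the number of vertices to which it is linked before $B$ is at most
\begin{equation}\label{eq:degree}
2\bigl(3JTb+3JT\cdot2q^{16}\cdot3Js/q\bigr)=6JTb+36\eta n=o(s^{-5}n).
\end{equation}

\begin{claim}\label{cl:block}
Fix a regular history before $B$.
\begin{itemize}
\item[(i)] Given one entry of $B$ and a line $\ell$, another specified entry conflicts with it on $\ell$ with probability at most $\tau s^{-5}$.
\item[(ii)] Given two entries of $B$ and a line $\ell$, with probability at least $1-s^{-2}$ we have $|Q^+(B,\ell)|\le4s$ and none of the other entries is in a conflict on $\ell$.
\end{itemize}
\end{claim}
\begin{proof}
A random entry places a given vertex on $\ell$ with probability $m^{-1}q^{-24}=\tau/n$, and it places some vertex at a given point with probability $\tau/q$. Together with \eqref{eq:degree}, this gives (i). A random entry contributes to $\ell$ with probability at most $\tau$. So in (ii), the expected number of conflicts involving the other entries is at most $(2+T\tau)T\tau s^{-5}\le2s^{-3}$. By \eqref{eq:chernoff}, $|Q^+(B,\ell)|>4s$ with probability at most $e^{-s}$.
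\end{proof}

\begin{claim}\label{cl:line}
Whp, for every cell $x$ and line $\ell$, an independent set of $H$ contains at most $6J$ vertices that $x$ sees at points of $\ell$.
\end{claim}
\begin{proof}
Suppose that $x$ sees $v$ at a point of $\ell$ through a block $B$ with entry $(x,\phi,P)$. Call $v$ \emph{lost} unless $(B,\phi(\ell))$ is good and $v\in Q(B,\phi(\ell))$. Let $Z_B\le Tq$ be the number of lost vertices seen through $B$.

Fix $i\ne j$, and condition on the $i$th entry of $B$ being $(x,\phi,P)$. By \eqref{eq:alone}, the expected number of vertices that the $j$th entry places on $\phi(\ell)$ but does not contribute is at most $4\tau^2$. By Claim \ref{cl:block}, the probability that it contributes a lost vertex is at most $\tau s^{-5}+\tau s^{-2}$. The sum of these bounds is at most $\tau/s$. Hence $Z_B$ has conditional expectation at most $T^2m^{-1}\tau/s=J/L$.

By \eqref{eq:chernoff} and a union bound, whp at most $3J$ vertices are lost for every $x$ and $\ell$. The other vertices that $x$ sees on $\ell$ lie in at most $3J$ cliques, one for each block containing $x$.
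\end{proof}

Given $X\subseteq V$, call a cell \emph{rich} if it sees more than $k^{0.8}$ vertices of $X$. A pair in $X$ is \emph{richly linked} in a color if some rich cell of that color sees its two vertices at near points.

\begin{claim}\label{cl:rich}
Whp the following hold in each color.
\begin{itemize}
\item[(i)] At most $k^{0.1}$ vertices are seen by both of any two distinct cells.
\item[(ii)] For every $X\subseteq V$ of size $a$, at most $4a^2/s$ pairs in $X$ are linked but not richly linked.
\end{itemize}
\end{claim}
\begin{proof}
(i) Fix cells $x\ne x'$. Call a block \emph{relevant} if it contains both, or if it contains one of them and a third cell that shares an earlier valid block with the other. The conditional probability of this is at most $T^2m^{-2}(1+6JT)\le7\eta q^9/L\le q^9/L$. So whp, for all $x$ and $x'$, at most $3q^9$ blocks are relevant. A vertex seen by both cells is placed by a relevant block, and $3q^9Tb\le k^{0.1}$.

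(ii) Fix $X$. Let $Z_B$ count the pairs $\{v,v'\}\subseteq X$ for which one of the following holds:
\begin{itemize}
\item $v$ and $v'$ have distinct cells, both occurring in $B$;
\item some cell $x$ sees $v$ through $B$ and sees $v'$ through an earlier block, at near points, and $x$ sees at most $k^{0.8}$ vertices of $X$ through earlier blocks.
\end{itemize}
Then $Z_B\le(Tb)^2+T^2bk^{0.8}\le k^{0.85}$. For a given $v'$ there are at most $3JT$ choices of $x$, and a random point is near a given point with probability at most $2q^{-9}$. So $Z_B$ has conditional expectation at most
\[
a^2T^2m^{-2}(1+3JT\cdot2q^{-9})=\frac{a^2}L\Bigl(\frac{JT}m+6\eta\Bigr)\le\frac{a^2}{sL}.
\]
By \eqref{eq:chernoff}, $\sum_BZ_B\le3a^2/s$ except with probability $\exp(-k^{1.1})$. This allows a union bound over the $\exp(O(k\log k))$ sets $X$. A pair that is linked but not richly linked is counted by some $Z_B$, unless it is one of the at most $ab\le a^2/s$ pairs with a common cell.
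\end{proof}

Put $\gamma=1/306$. An ordered pair of distinct vertices is \emph{open} if it is linked in neither color.

\begin{claim}\label{cl:open}
Whp, every independent set $X$ of size $a$ in $H$ contains at least $\gamma a^2$ open pairs.
\end{claim}
\begin{proof}
Assume the conclusions of Claims \ref{cl:line} and \ref{cl:rich}, and let $h=\lceil k^{0.3}\rceil$. Any $h$ rich cells of one color would together see at least $hk^{0.8}-h^2k^{0.1}>a$ vertices of $X$. So each color has fewer than $h$ rich cells. Consequently at most $2h^2k^{0.1}=o(a)$ vertices of $X$ are seen by two rich cells of the same color.

Choose $18$ vertices of $X$ independently and uniformly. With probability $1-o(1)$, they are distinct, none is seen by two rich cells of the same color, and every linked pair among them is richly linked. Suppose that this happens and that no pair among them is open. Since $R(4,4)=18$, four of them are pairwise richly linked in one color. These four are seen at pairwise near points by a single cell, namely the unique rich cell of that color that sees the first of them.

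Fix four of the $18$ indices and a color, and reveal the four vertices in order. The first vertex determines the cell. By Lemma \ref{lem:helly}, this cell sees one of the other three vertices in a union of at most $3D$ lines determined by the earlier vertices. By Claim \ref{cl:line}, it sees at most $18JD\le36k$ vertices of $X$ in such a union. So the probability that such a quadruple exists is at most $2\binom{18}4\cdot3\cdot36k/a<1/4$.

Thus, with probability at least $1/2$, one of the $\binom{18}2=153$ pairs is open. The claim follows by averaging.
\end{proof}

\begin{claim}\label{cl:alpha}
Whp, $\alpha(H)<4a$.
\end{claim}
\begin{proof}
Fix a set $X$ of $a$ vertices with distinct red cells. Call the history before a red block $B$ \emph{favorable} if it is regular and at least $\gamma a^2$ ordered pairs of distinct vertices of $X$ are not linked before $B$. Fix a favorable history, such a pair $(v,v')$, and indices $i<j$ in $[T]$. Consider the event that
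\begin{itemize}
\item the $i$th and $j$th entries of $B$ have the cells of $v$ and $v'$, respectively, and no other entry has the cell of a vertex of $X$; and
\item $v,v'\in Q(B,\ell)$ for some good pair $(B,\ell)$.
\end{itemize}
These events are disjoint for different choices of $(v,v',i,j)$.

With probability $\frac14m^{-2}(q-1)Dq^{-25}=(\frac14-o(1))m^{-2}q^{-16}$, the two entries have the required cells, make $v$ and $v'$ active, and place them at distinct points of some line $\ell$. Condition on this. The two entries do not conflict on $\ell$, and their cells share no earlier valid block, because $v$ and $v'$ are not linked before $B$. The remaining ways to fail are as follows.
\begin{itemize}
\item One of $v,v'$ is not contributed to $\ell$. By \eqref{eq:alone}, this has probability at most $8\tau$.
\item Another entry has the cell of a vertex of $X$. This has probability at most $Ta/m$.
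\item The block is not valid. This has probability at most $T^2(1+3JT)/m$.
\item The conclusion of Claim \ref{cl:block}(ii) fails. This has probability at most $s^{-2}$.
\end{itemize}
All four bounds are $o(1)$. Hence, after a favorable history, $B$ creates an edge inside $X$ with probability at least
\[
\binom T2\frac{\gamma a^2}{5m^2q^{16}}\ge p:=\frac{\gamma a^2T^2}{11m^2q^{16}} .
\]
Moreover,
\[
pL=\frac{\gamma a^2}{11}\cdot\frac{ks}n\ge\frac{10^7\gamma}{11}\,a\log k\ge2a\log n .
\]
So the probability that all $L$ histories are favorable and $X$ is independent is at most $(1-p)^L\le n^{-2a}$. By a union bound, whp this happens for no $X$.

On the other hand, by Claim \ref{cl:open}, whp all histories are favorable for every independent $X$. Thus whp no independent set has $a$ vertices in distinct red cells. The same holds for blue, and \eqref{eq:cells} gives the claim.
\end{proof}

By Claims \ref{cl:diamond}, \ref{cl:cover} and \ref{cl:alpha}, for every large $s$ there is an $F_2$-free graph $G$, the complement of $H$, with
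\[
\omega(G)<4\cdot10^7k\qquad\text{and}\qquad\chi(G)>N=(1+o(1))\frac{k^2\log_2s}{16\log k}=\Omega(k^2).
\]
Consecutive values of $k$ differ by a constant factor, so this gives the required graph for every large $\omega$. For the remaining values of $\omega$, we take a single vertex and decrease $c$. This proves Theorem \ref{thm:lower}. \qed

\end{document}
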